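\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\h}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cyc}{\mathrm{cyc}}
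\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Multiple harmonic $q$-series at a single root of unity]{The dimension of finite multiple harmonic $q$-series\\ at a single root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Takeyama and Tasaka obtained finite and symmetric multiple zeta values from finite multiple harmonic $q$-series by using infinitely many roots of unity. We show that in each weight both specializations are already defined on the values at one root of unity of large order. We prove their conjecture that these values span a space of the same dimension as the cyclotomic analogues of finite multiple zeta values, for composite orders as well as for prime ones. We also show that the cyclotomic analogues form a polynomial algebra, whose quotient by $1-\zeta_p$ is isomorphic to the graded algebra of $q$-multiple zeta values modulo quasimodular forms.
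\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how the linear relations among finite multiple harmonic $q$-series at a root of unity depend on the order of the root.

For an index $\kk=(k_1,\dots,k_r)\in(\Z_{\ge1})^r$, of weight $\wt(\kk)=k_1+\dots+k_r$ and depth $\dep(\kk)=r$, put
\[
z_n(\kk;q)=\sum_{n>m_1>\dots>m_r>0}\ \prod_{j=1}^r\frac{q^{(k_j-1)m_j}}{[m_j]_q^{k_j}},\qquad [m]_q=\frac{1-q^m}{1-q}.
\]
Let $\zeta_n$ be a primitive $n$-th root of unity and $\cZ$ the $\Q$-algebra of multiple zeta values. Kaneko and Zagier \cite{KZ} conjecture that the finite multiple zeta values
\[
\zeta_\cA(\kk)=(z_p(\kk;1)\bmod p)_p\in\cA=\Big(\prod_p\F_p\Big)\Big/\Big(\bigoplus_p\F_p\Big)
\]
obey the same relations as the symmetric multiple zeta values $\zeta_\cS(\kk)\in\cZ/\zeta(2)\cZ$. The main result of Bachmann, Takeyama and Tasaka \cite[Theorems 1.1, 1.2 and 2.10]{BTT} says that $\xi(\kk)=\lim_{n\to\infty}z_n(\kk;e^{2\pi i/n})$ exists and lies in $\cZ+\pi i\cZ$, and that
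\begin{equation}\label{eq:BTT}
(z_p(\kk;\zeta_p)\bmod(1-\zeta_p))_p=\zeta_\cA(\kk),\qquad \operatorname{Re}\xi(\kk)\bmod\zeta(2)\cZ=\zeta_\cS(\kk).
\end{equation}
They also introduce the cyclotomic analogues
\[
Z(\kk)=(z_p(\kk;\zeta_p)\bmod p)_p\in\cA^\cyc=\Big(\prod_p\Z[\zeta_p]/(p)\Big)\Big/\Big(\bigoplus_p\Z[\zeta_p]/(p)\Big).
\]
These span a $\Q$-algebra $\cZ^\cyc$, which contains $\varpi=(1-\zeta_p)_p=-2Z(1)$.

Let $\cZ^{(n)}_k\subset\Q(\zeta_n)$ and $\cZ_k^\cyc$ be the $\Q$-spans of the $z_n(\kk;\zeta_n)$ and of the $Z(\kk)$ of weight $k$. On the basis of computations, it is conjectured in \cite{BTT} (see the abstract and Remark 3.9 there) that $\dim\cZ_k^{(p)}=\dim\cZ_k^\cyc$ for large primes $p$. Our first result proves this for all large orders, and also modulo a bounded power of $1-\zeta_p$.

\begin{theorem}\label{main1}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item We have $\dim_\Q\cZ_k^{(n)}\le\dim_\Q\cZ_k^\cyc$ for every $n$, with equality for all sufficiently large integers $n$.
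\item There is an integer $N=N(k)$ such that, for all sufficiently large primes $p$, the $z_p(\kk;\zeta_p)$ of weight $k$ span an $\F_p$-subspace of $\Z[\zeta_p]/(1-\zeta_p)^N$ of dimension $\dim_\Q\cZ_k^\cyc$.
\end{enumerate}
\end{theorem}

To transfer a relation by means of \eqref{eq:BTT}, one has to know it for infinitely many orders. The next theorem shows that one order is enough, whatever the size of the coefficients.

\begin{theorem}\label{main2}
For each $k\ge1$ there is an $n_0(k)$ with the following property. Suppose that $\sum_{\wt(\kk)=k}c_\kk z_n(\kk;\zeta_n)=0$ with $c_\kk\in\Q$ for one integer $n\ge n_0(k)$. Then there are $c'_\bl\in\Q$ such that, for every $m\ge2$,
\begin{equation}\label{eq:lift}
\sum_{\wt(\kk)=k}c_\kk z_m(\kk;\zeta_m)=(m-n)\sum_{\wt(\bl)<k}c'_\bl\,(1-\zeta_m)^{k-\wt(\bl)}z_m(\bl;\zeta_m).
\end{equation}
Moreover, $z_n(\kk;\zeta_n)\mapsto\zeta_\cA(\kk)$ and $z_n(\kk;\zeta_n)\mapsto\zeta_\cS(\kk)$ define $\Q$-linear maps on $\cZ_k^{(n)}$ for every $n\ge n_0(k)$.
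\end{theorem}

We then identify the common dimension. Let $\cQ_{\le k}\subset\Q[[q]]$ be spanned by $1$ and the Bradley--Zhao $q$-multiple zeta values
\[
\sum_{m_1>\dots>m_r>0}\ \prod_{j=1}^r\frac{q^{(k_j-1)m_j}}{(1-q^{m_j})^{k_j}}\qquad(k_1\ge2,\ \wt(\kk)\le k).
\]
The union $\cQ$ is a filtered algebra. The Eisenstein series $E_2,E_4,E_6$ define elements of $\gr\cQ$ of weights $2,4,6$.

\begin{theorem}\label{main3}
We have $\cZ^\cyc=\bigoplus_k\cZ_k^\cyc$, and this is a polynomial algebra with $\varpi$ as one of its generators. There is an isomorphism of graded $\Q$-algebras
\[
\cZ^\cyc/\varpi\cZ^\cyc\cong\gr\cQ/(E_2,E_4,E_6),
\]
and
\begin{equation}\label{eq:series}
\sum_{k\ge0}\dim\cZ_k^\cyc\,x^k=(1-x^2)(1-x^4)(1-x^6)\sum_{k\ge0}\dim\cQ_{\le k}\,x^k .
\end{equation}
\end{theorem}

This is a cyclotomic counterpart of the isomorphism with $\cZ/\zeta(2)\cZ$ predicted by Kaneko and Zagier. It shows that a closed formula for $\dim\cZ_k^\cyc$ is equivalent to Okounkov's dimension conjecture \cite{O} (Remark \ref{rem:O}). We do not prove that conjecture, and our bounds on $n$, $p$ and $N$ are not effective.

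Further families of relations among the $z_n(\kk;\zeta_n)$ were found by Takeyama \cite{T1} and Maesaka \cite{Ma}. Takeyama and Tasaka \cite{TT} lifted \eqref{eq:BTT} to supercongruences and computed dimensions experimentally. We use no explicit family of relations beyond the harmonic product. Instead we show that the values at all roots of unity lie in one orbit of a pro-algebraic group.

The group comes from a noncommutative version of Faddeev's quantum dilogarithm \cite{F}, constructed as a minimal solution in the manner of Ruijsenaars \cite{R}. Related objects are Takeyama's deformed multiple zeta values \cite{T2} and the modular $q$-difference equations of Garoufalidis and Wheeler \cite{GW}. Reciprocity laws of this kind, and their iteration along continued fractions, are familiar from quantum modular forms \cite{BC,BD,Za}. The group law is of the type used by Ihara and \'Ecalle. Bachmann and Burmester \cite{BB} use such a law to split off the quasimodular forms from formal multiple Eisenstein series. Lemma \ref{lem:lead} is modelled on Yasuda's proof that symmetric multiple zeta values span $\cZ$ \cite{Y}.

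The paper is organized as follows. Section 2 proves the reciprocity law. Section 3 studies the group it generates and proves Theorem \ref{main2}. In Section 4 the same group acts on $q$-multiple zeta values. Section 5 treats the reduction modulo $p$ and proves Theorems \ref{main1} and \ref{main3}.

\section{A reciprocity law}

\subsection{Definitions}
In this subsection we collect the values at a root of unity into one series.

Let $\cF=\C\langle\langle X_1,X_2,\dots\rangle\rangle$, where $X_k$ has weight $k$. Analytic statements about $\cF$-valued functions are meant coefficientwise. We write $\mathfrak a$ for the closed ideal generated by $X_2,X_3,\dots$, $\sigma_c$ for the substitution $X_k\mapsto c^kX_k$, and $\rho$ for the reversal of words. The centralizer of $X_1$ in $\cF$ is $\C[[X_1]]$. Put $e(x)=e^{2\pi ix}$ and
\[
u=\frac1{e^s-1},\quad \partial_k=\frac{(-d/ds)^{k-1}}{(k-1)!},\quad P_k(s)=\partial_ku,\quad A(s)=1+\sum_{k\ge1}X_kP_k(s).
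\]
Then $P_k(s)=s^{-k}+O(1)$ at $s=0$. The functions $P_1,\dots,P_k$ form a basis of $\Q u+\dots+\Q u^k$, and $P_2,\dots,P_k$ span the elements vanishing at $u=-1$. As $\operatorname{Re}s\to+\infty$ we have $A(s)\to1$, and as $\operatorname{Re}s\to-\infty$ we have $A(s)\to A_-:=1-X_1$.

For $r\in\Q/\Z$ with denominator $n$, set
\[
S_r=A(2\pi i(n-1)r)\cdots A(4\pi ir)A(2\pi ir),\qquad S_0=1.
\]
Let $\h_{\le k}$ be the $\Q$-span of the functionals on $\cF$ that take the coefficient of a word of weight at most $k$. Expanding $u(1+u)^{j-1}$ in $P_1,\dots,P_j$, we obtain a basis $\{f_\kk\}_{\wt(\kk)\le k}$ of $\h_{\le k}$ such that
\begin{equation}\label{eq:fk}
z_n(\kk;e^t)=(e^t-1)^{\wt(\kk)}f_\kk\big(A((n-1)t)\cdots A(t)\big).
\end{equation}
In particular $z_n(\kk;e(r))=(e(r)-1)^{\wt(\kk)}f_\kk(S_r)$. The functional $\nu=f_\emptyset-2f_{(1)}$ satisfies $\nu(S_r)=n$.

\begin{lemma}\label{lem:hom}
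If $n>2k$ and $\zeta_n=e(r)$, then $\cZ_k^{(n)}=\{(\zeta_n-1)^kf(S_r):f\in\h_{\le k}\}$.
\end{lemma}
\begin{proof}
Expand $f_{(1)}(S_r)f_\bl(S_r)$ by the harmonic product, using $u\cdot u(1+u)^{j-1}=u(1+u)^j-u(1+u)^{j-1}$. This writes $(\dep(\bl)-\frac{n-1}2)f_\bl(S_r)$ as a sum of values $f_\kk(S_r)$ with $\wt(\kk)=\wt(\bl)+1$. The factor is nonzero when $\wt(\bl)<k$.
\end{proof}

\subsection{A difference equation}
In this subsection we solve $G(x+1)=A(tx)G(x)$.

Let $\ell:\C\to\R$ be $\R$-linear with $\ell(1)=1$. The strip $a<\ell(x)<b$ has an upper and a lower end. Let $\cE(a,b)$ be the Fr\'echet algebra of holomorphic functions on this strip that are $O(e^{\varepsilon|x|})$ on every closed substrip, for every $\varepsilon>0$.

\begin{lemma}\label{lem:sum}
For $f\in\cE(a,b)$ there is an $F\in\cE(a,b+1)$ with $F(x+1)-F(x)=f(x)$, unique up to a constant. When normalized to vanish at a given point, $F$ depends linearly and continuously on $f$. If, at one end of the strip, $f$ is a polynomial plus an exponentially small function, then so is $F$.
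\end{lemma}
\begin{proof}
An entire $1$-periodic function of subexponential growth is constant, which gives uniqueness. For $a<c<b$ and $c<\ell(x)<c+1$ put
\[
I(x)=\frac1{2\pi i}\int_{\ell(y)=c}\frac{\pi^2f(y)}{\sin^2\pi(y-x)}\,dy,
\]
the line being oriented upwards. Moving the line shows that this defines $I\in\cE(a,b+1)$ with $I(x+1)-I(x)=f'(x)$. A primitive of $I$ plus a suitable multiple of $x$ is the required $F$. For the last claim we subtract a polynomial and assume that $f$ is exponentially small at the given end. Then so is $I$, because the kernel decays exponentially.
\end{proof}

From now on $\tau\in\C'=\C\setminus(-\infty,0]$ and $t=2\pi i/\tau$.

\begin{proposition}\label{prop:G}
There are a unique meromorphic $\cF$-valued function $G$, in which the empty word has coefficient $1$, and a unique continuous automorphism $\phi$ of $\cF$ such that
\begin{gather}
G(x+1)=A(tx)G(x),\qquad G(x+\tau)=G(x)\,\phi(A)(2\pi ix),\label{eq:G}\\
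\phi(A_-)=A_-^\tau,\qquad G(1)\equiv1\bmod\mathfrak a,\label{eq:norm}
\end{gather}
and the coefficients of $G$ lie in $\cE(0,1+\ell(\tau))$ whenever $\ell(\tau)>0$. They depend holomorphically on $\tau$, and the poles of $G$ lie in $\Z+\Z\tau$.
\end{proposition}
\begin{proof}
Fix $\ell$ with $\ell(\tau)>0$. The coefficients of $A(tx)$ lie in $\cE(0,\ell(\tau))$. By Lemma \ref{lem:sum} and induction on the weight, the first equation has a solution in $\cE(0,1+\ell(\tau))$, unique up to a constant right factor. The equation continues it to $\C$, with poles only at $-m-j\tau$ and $(m+1)+(j+1)\tau$ for $m,j\ge0$. Let $\ell'$ be another form with $\ell'(\tau)>0$. A distant point $x$ of the $\ell'$-strip is joined to the $\ell$-strip by $O(|x|)$ horizontal unit steps that stay away from $\R\tau$, and $A(t\,\cdot)$ is bounded along them. So $G$ also has the required growth for $\ell'$.

The function
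\[
B(x)=G(x)^{-1}G(x+\tau)=G(x+1)^{-1}A(tx)G(x+\tau)
\]
is $1$-periodic. The first expression for $0<\ell(x)<1$, and the second near $\ell(x)=0$, show that it has poles only in $\Z$ and subexponential growth. Hence $B(x)=Y_0+\sum_kY_kP_k(2\pi ix)$ with $Y_k\in\cF$.

Now $A(tx)$ tends exponentially to $1$ at the lower end and to $A_-$ at the upper end. By Lemma \ref{lem:sum}, up to exponentially small terms, $G$ is constant at the lower end and equals $A_-^xC$ at the upper end, for some $C\in\cF$. Thus $Y_0=1$ and $1-Y_1=C^{-1}A_-^\tau C$. The polar part at $0$ gives $Y_k=\tau^kX_k+(\text{higher weight})$, so $\phi(X_k)=Y_k$ defines an automorphism. We multiply $G$ on the right by $C^{-1}$ and then by a series in $X_1$ to achieve \eqref{eq:norm}. This fixes the right factor.

The solution $G(x)G(1)^{-1}$ is holomorphic in $\tau$ by Lemma \ref{lem:sum}, and hence so is $Y=G(1)\phi(X_1)G(1)^{-1}$. By \eqref{eq:norm},
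\begin{equation}\label{eq:G1}
G(1)X_1=\big(1-(1-Y)^{1/\tau}\big)G(1).
\end{equation}
Since $\operatorname{ad}X_1$ is injective on $\mathfrak a$, this determines the coefficients of $G(1)$ recursively as polynomials in $1/\tau$ and the coefficients of $Y$.
\end{proof}

\subsection{The reciprocity law}
Define a linear automorphism of $\cF$ by
\[
T(\tau)S=G(\tau)\,\phi(S)\,G(1)^{-1}.
\]
It does not change when $G$ and $\phi$ are replaced by $GC$ and $C^{-1}\phi(\cdot)C$.

\begin{proposition}\label{prop:rec}
\begin{enumerate}[(i)]
\item For rational $\tau>0$ we have $T(\tau)S_{-\tau}=S_{1/\tau}$.
\item For $\tau\in\C'$ we have $T(1/\tau)=\rho\,T(\tau)^{-1}\rho$ on $\cF$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $\tau=n/a$ in lowest terms. By \eqref{eq:G}, $G(x+n)=G(x+a\tau)$ equals both sides of
\[
A(t(x+n-1))\cdots A(t(x+1))\,G(x+1)=G(x+\tau)\,B(x+\tau)\cdots B(x+(a-1)\tau).
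\]
Every factor is regular at $x=0$, where the identity reads $S_{1/\tau}G(1)=G(\tau)\phi(S_{-\tau})$.

(ii) The pair $\rho\phi^{-1}(G(\tau x))$, $\rho\phi^{-1}\rho$ satisfies \eqref{eq:G} and the growth condition for the parameter $1/\tau$. Hence $T(1/\tau)S=\rho\phi^{-1}(G(\tau)^{-1}\rho(S)G(1))$.
\end{proof}

Let $0<a<n$ be coprime. The equations $n_{j+1}=b_jn_j-n_{j-1}$ determine integers $n=n_m>a=n_{m-1}>\dots>n_0=1>n_{-1}=0$ and $b_0,\dots,b_{m-1}\ge2$. Proposition \ref{prop:rec} gives
\begin{equation}\label{eq:cf}
S_{a/n}=T(\tau_m)\cdots T(\tau_1)\,1,\qquad\tau_j=n_j/n_{j-1}.
\end{equation}
We recall that $n/\bar a=b_0-1/(b_1-\cdots-1/b_{m-1})$, where $0<\bar a<n$ and $a\bar a\equiv1\bmod n$.

\subsection{Asymptotic expansion}
In this subsection we let $\tau\to\infty$.

A \emph{Gevrey expansion} is an asymptotic expansion in powers of $t$ whose remainder after $j$ terms is at most $C^{j+1}j!\,|t|^j$. For functions with values in $\cE(a,b)$, the constant $C$ may depend on the seminorm. Such expansions are preserved by products and by continuous linear maps. We shall use two classical theorems.
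\begin{itemize}
\item (Watson) A holomorphic function with zero Gevrey expansion in a sector of opening greater than $\pi$ is zero.
\item (Carlson) A holomorphic function of polynomial growth in a right half-plane is zero if it vanishes at $\tau_0+N$ for all large integers $N$.
\end{itemize}

Put $A_t(x)=\sigma_tA(tx)=1+\sum_kX_kt^kP_k(tx)$, so that $A_0(x)=1+\sum_kX_kx^{-k}$. Regarding $t$ as a formal variable, there are a unique series $K(x)$ with coefficients in $\Q[x][[t]]$ and a unique substitution $\psi_t$ of the $X_k$, with coefficients in $\Q[[t]]$, such that
\begin{equation}\label{eq:K}
A_t(x)K(x)=K(x+1)\,\psi_t(A_0(x)),\qquad K(1)=1.
\end{equation}
Indeed, for each word, by induction on the weight, one has to write a known element of $\Q[x,x^{-1}][[t]]$ as its polar part plus a difference of polynomials. The order of the pole is at most the weight of the word, so $\psi_t$ does not lower weights. Set
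\[
\Psi_tS=K(0)\,\psi_t(S),
\]
and note that $\Psi_0$ is the identity.

\begin{proposition}\label{prop:asym}
Let $\tau\to\infty$ in a sector $|\arg\tau|\le\pi-\varepsilon$. There is a linear automorphism $T_\infty$ of $\cF$ such that $\sigma_tT(\tau)S$ has the Gevrey expansion $\Psi_tT_\infty S$ for every $S\in\cF$. The matrix entries of $T(\tau)^{\pm1}$ and $\phi$, and the Taylor coefficients of $G$ at $1$, have polynomial growth.
\end{proposition}
\begin{proof}
It suffices to treat a closed sector on which some $\ell$ is positive. Let $x$ lie in a closed substrip of $0<\pm\ell(x)<2$. For large $\tau$, the point $s=tx$ stays a fixed distance from $2\pi i(\Z\setminus\{0\})$. For such $s$, the $j$-th Taylor remainder of $s^kP_k(s)$ at $0$ is at most $C^{j+1}|s|^j(1+|s|)^k$. Since $|x|^j\le j!\,\eta^{-j}e^{\eta|x|}$ for all $\eta>0$, the formal series $A_t$ is the Gevrey expansion of the function $A_t$ in both $\cE(0,2)$ and $\cE(-2,0)$.

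The functions
\[
G^+(x)=\sigma_t\big(G(x)G(1)^{-1}\big),\qquad G^-(x)=\sigma_t\big(G(x+\tau)G(\tau)^{-1}\big)
\]
solve $G^\pm(x+1)=A_t(x)G^\pm(x)$ in $\cE(0,3)$ and $\cE(-2,1)$ respectively, with $G^+(1)=G^-(0)=1$. By Lemma \ref{lem:sum} they have Gevrey expansions, which are the unique formal solutions with these normalizations. Let $\Gamma^\pm$ be the solutions for $A_0$. By \eqref{eq:K} the expansions are
\[
G^+\sim K(x)\psi_t(\Gamma^+(x)),\qquad G^-\sim K(x)\psi_t(\Gamma^-(x))K(0)^{-1}.
\]
Therefore
\[
M(x)=G^+(x)^{-1}G^-(x)=\sigma_t\big(G(1)B(x)G(\tau)^{-1}\big)=M_0+\sum_kM_kP_k(2\pi ix)
\]
has the expansion $\psi_t(M^\infty(x))K(0)^{-1}$, where $M^\infty=(\Gamma^+)^{-1}\Gamma^-$ is its limit. In each weight the $M_k$ are fixed linear combinations of finitely many values of $M$, so $M_k\sim\psi_t(M_k^\infty)K(0)^{-1}$. By definition,
\[
\sigma_tT(\tau)S=M_0^{-1}\cdot S\big|_{X_k\mapsto M_kM_0^{-1}}.
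\]
This has the expansion $\Psi_tT_\infty S$, where $T_\infty$ is given by the same formula with $M^\infty$. The map $T_\infty$ is triangular with diagonal entries $(2\pi i)^k$, hence invertible. The growth statements follow from these expansions and \eqref{eq:G1}.
\end{proof}

\section{The group of the reciprocity law}

\subsection{Definitions}
In this subsection we place the operators $T(\tau)$ in a pro-algebraic group.

The \emph{degree} of $s^j$ times a word of weight $k$ is $j+k$. Thus $A(s)$ is $A_0(s)$ plus terms of positive degree. In the commutative quotient of $\cF$ write $\log A(s)=\sum_kL_kP_k(s)$. Then $L_k$ is $X_k$ plus monomials of length at least $2$ and weight at least $k$.

\begin{definition}
Let $\bT$ be the set of $T=(\chi,\phi,g,h)$, where $\chi\in\C^\times$, $\phi$ is a continuous automorphism of $\cF$, and $g,h\in\cF[[s]]$ have coefficient $1$ at the empty word, such that
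\begin{enumerate}[(a)]
\item $\phi(A)(\chi s)=g(s)^{-1}A(s)h(s)$;
\item $\phi(A_-)=A_-^\chi$ and $g(0)\equiv1\bmod\mathfrak a$;
\item in the commutative quotient, $g'/g=\sum_kL_k\,\partial_k\gamma$ for some $\gamma\in\C[[s]]$.
\end{enumerate}
\end{definition}

Taking polar parts in (a) and in its logarithm gives $\phi(X_k)=\chi^kX_k+(\text{higher weight})$, $\phi(\mathfrak a)=\mathfrak a$ and $\phi(L_k)=\chi^kL_k$. It follows that $\bT$ is a group under
\[
T_1T_2=\big(\chi_1\chi_2,\ \phi_1\phi_2,\ g_1(s)\,\phi_1(g_2)(\chi_1s),\ h_1(s)\,\phi_1(h_2)(\chi_1s)\big).
\]
In (c) the product has $\gamma(s)=\gamma_1(s)+\chi_1^2\gamma_2(\chi_1s)$. The group acts on $\cF$ by $TS=h(0)\phi(S)g(0)^{-1}$. This action preserves the weight filtration and is multiplication by $\chi^k$ on its $k$-th graded piece.

For $m\ge1$ let $\bT^m$ be the normal subgroup on which $\chi=1$ and $g-1$, $h-1$ have only terms of degree at least $m$. The degree $m$ parts $(\alpha,\beta)$ of $(g,h)$ embed $\bT^m/\bT^{m+1}$ in a finite-dimensional vector space, and conjugation acts on this quotient through $\chi^m$. Conditions (a)--(c) are polynomial equations on coefficients, so $\bT$ is pro-algebraic and $\bT^1$ is pro-unipotent.

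We now write $T(\tau)$ for
\[
\big(\tau,\ \phi,\ G(1+s/t),\ G(\tau+s/t)\big)\in\bT,
\]
which acts on $\cF$ as before. Conditions (a) and (b) follow from \eqref{eq:G} and \eqref{eq:norm}. For (c), note that in the commutative quotient $\log G=\sum_kL_kF_k$ up to a constant, where $F_k(x+1)-F_k(x)=P_k(tx)$. By the uniqueness in Lemma \ref{lem:sum}, $F_k(1+s/t)-\partial_kF_1(1+s/t)$ is constant.

\begin{lemma}\label{lem:lead}
Let $T\in\bT^m\setminus\bT^{m+1}$ have leading terms $(\alpha,\beta)$.
\begin{enumerate}[(i)]
\item We have $m\ge2$ and $\alpha\notin X_1\cF[[s]]$.
\item If $m\ge3$, then $\alpha(0)\ne\beta(0)$.
\end{enumerate}
Moreover, $\bT^2/\bT^3$ is one-dimensional, and $T(1)$ has nonzero image in it.
\end{lemma}
\begin{proof}
By (a) in degree $m$ and by $\phi(X_1)=X_1$, the series $A_0\beta-\alpha A_0$ contains only powers $s^{-k}$ with $k\ge2$. Let $r$ be the least length of a word occurring in $\alpha$ or $\beta$. The terms of length $r$ show that $\alpha$ and $\beta$ have the same part of length $r$, say
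\[
\sum_j\alpha_js^j=\sum_{i_0+\dots+i_r=m-r}c(i_0,\dots,i_r)\,s^{i_0}X_{i_1+1}\cdots X_{i_r+1}\ne0.
\]
The coefficient of $s^{-1}$ in length $r+1$ gives $\sum_{j\ge0}[X_{j+1},\alpha_j]=0$. This says that $c$ is invariant under cyclic permutations. By (b) the word $X_1^m$ does not occur in $\alpha$, so $r<m$. Hence $m\ge2$, and $c$ is nonzero on some tuple with $i_1>0$. This proves (i).

If $m=2$, then $r=1$ and $\alpha=c\cdot(sX_1+X_2)$ with $c\ne0$. So $\dim\bT^2/\bT^3\le1$. For $\tau=1$ the coefficient of $X_1$ in $G$ is $(x-1)P_1(2\pi ix)$ plus a constant. Thus $sX_1$ has coefficient $-1/4\pi i$ in $g$, which proves the last assertion.

Now let $m\ge3$ and suppose that $\alpha(0)=\beta(0)$. The coefficient of $s^0$ in length $r+1$ gives $\sum_{j\ge1}[X_j,\alpha_j]=0$. By cyclic invariance this reads
\[
c(i_0+1,i_1,\dots,i_r)=c(i_0,\dots,i_{r-1},i_r+1).
\]
So moving a unit between neighbouring entries does not change $c$, and $c$ is a nonzero constant. In the commutative quotient, the shortest monomials of $d\alpha/ds$ therefore have length $r$. By (c), $d\alpha/ds$ is a multiple of the degree $m-1$ part of $\sum_kL_k\partial_k(s^{m-2})$. Hence $r=1$, and
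\[
(m-1)s^{m-2}X_1+(m-2)s^{m-3}X_2+\cdots
\]
is proportional to $s^{m-2}X_1-(m-2)s^{m-3}X_2+\cdots$. This is impossible.
\end{proof}

Let $\bG\subset\bT$ be the Zariski closure of the group generated by the $T(\tau)$, $\tau\in\C'$. Put $\bG^m=\bG\cap\bT^m$ and $\bU=\bG^3$. By the Levi decomposition there is an algebraic homomorphism $\lambda:\C^\times\to\bG$ with $\chi(\lambda(c))=c$. Conjugation by $\lambda$ makes $\cO(\bG^1)$ and $\cO(\bU)$ graded polynomial algebras with finitely many generators in each degree. By Lemma \ref{lem:lead}, $\cO(\bU)$ is obtained from $\cO(\bG^1)$ by removing its one generator of degree $2$. We set
\[
d_k=\dim\cO(\bU)_{\le k}.
\]

\subsection{Relations at all roots of unity}
Let $\cR_{\le k}$ be the $\Q$-space of functions $r\mapsto f(S_r)$ on $\Q/\Z$ with $f\in\h_{\le k}$. By the harmonic product, the union $\cR$ is a filtered algebra. Let $\cX\subset\cF$ be the Zariski closure of $\{S_r\}$. Galois conjugation permutes the $S_r$, so $\cX$ is defined over $\Q$ and its coordinate ring is $\cR\otimes\C$. For $n\in\C$ let $\cX_n$ be the subset where $\nu=n$.

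\begin{proposition}\label{prop:orbit}
The set $\cX$ is stable under $\bG$, and $\nu(TS)=\chi(T)\nu(S)$ for $T\in\bG$, $S\in\cX$. The map $(n,v)\mapsto v\lambda(n)1$ extends to an isomorphism $\C\times\bU\to\cX$. The resulting isomorphism
\[
\cR\otimes\C\cong\C[n]\otimes\cO(\bU)
\]
sends $\nu$ to $n$, and $\cR_{\le k}\otimes\C$ onto the elements of degree at most $k$, where $\deg n=1$.
\end{proposition}
\begin{proof}
For $r\in\Q$ and large integers $N$ we have $T(N-r)S_r=S_{1/(N-r)}$, and the value of $\nu$ at this point is $(N-r)\nu(S_r)$. By Proposition \ref{prop:asym} and Carlson's theorem, $T(\tau)S_r\in\cX$ and $\nu(T(\tau)S_r)=\tau\nu(S_r)$ for all $\tau$. This proves the first sentence.

The one-parameter subgroup $\mathbf D$ through $T(1)$ fixes $1$, and $\bG=\bU\lambda(\C^\times)\mathbf D$ by Lemma \ref{lem:lead}. By \eqref{eq:cf}, every $S_r$ thus has the form $v\lambda(n)1$. The space $\h_{\le k}\otimes\C$ is the sum of the eigenspaces of $\lambda(n)$ with eigenvalues $1,n,\dots,n^k$. Hence our map is polynomial in $n$. It identifies $\cR\otimes\C$ with a graded subalgebra of $\C[n]\otimes\cO(\bU)$, and $\cR_{\le k}\otimes\C$ with the part of this subalgebra of degree at most $k$.

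By the graded Nakayama lemma, it remains to show that the differential of the map at $(0,1)$ kills no nonzero homogeneous tangent vector. In degree $1$ there is only $\partial/\partial n$, which is detected by $\nu$. Any other such vector lies in $\operatorname{Lie}\bU$ and has leading terms $(\alpha,\beta)$ of some degree $m\ge3$. Its image is $\beta(0)-\alpha(0)$ plus terms of weight greater than $m$, which is nonzero by Lemma \ref{lem:lead}.
\end{proof}

In particular, for every integer $n\ge0$, the group $\bU$ acts simply transitively on $\cX_n$, and
\begin{equation}\label{eq:fibre}
\{f\in\cR_{\le k}:f|_{\cX_n}=0\}=(\nu-n)\cR_{\le k-1},\qquad \dim\cR_{\le k}/(\nu-n)\cR_{\le k-1}=d_k.
\end{equation}
The same holds with complex coefficients.

\subsection{Relations at a single root of unity}

\begin{proposition}\label{prop:single}
For $n\ge n_0(k)$, an element of $\cR_{\le k}\otimes\C$ that vanishes at $S_{a/n}$ for all $a$ prime to $n$ vanishes on $\cX_n$.
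\end{proposition}
\begin{proof}
We work modulo words of weight greater than $k$. Put $v(\tau)=\lambda(\tau)^{-1}T(\tau)\in\bG^1=\bG^2$. As an operator, $\lambda(c)=\iota\sigma_c\iota^{-1}$, where $\iota-1$ raises weights. Hence $\lambda(\tau)^{-1}\sigma_t^{-1}$ converges as $\tau\to+\infty$. By Proposition \ref{prop:asym}, $v(\tau)$ is bounded on $[1,\infty)$ and tends to an operator $v_\infty$ in the image of $\bG^1$.

Write $\widetilde S_r=\lambda(\nu(S_r))^{-1}S_r\in\cX_1$. In the notation of \eqref{eq:cf}, for $0\le J<m$,
\[
\widetilde S_{a/n}=w_m\cdots w_{J+1}\widetilde S_{n_{J-1}/n_J},\qquad w_j=\lambda(n_{j-1})^{-1}v(\tau_j)\lambda(n_{j-1}).
\]
Since $v(\tau_j)-1$ raises weights by at least $2$, we have $w_j=1+O(n_{j-1}^{-2})$. The $n_j$ are distinct integers. So the $\widetilde S_r$ are bounded, and
\begin{equation}\label{eq:tail}
\widetilde S_{a/n}=\widetilde S_{n_{J-1}/n_J}+O(1/n_J),
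\end{equation}
with a constant depending only on $k$.

Suppose that the claim fails for infinitely many $n$. Composing with $\lambda(n)$, we find $f_n$ of norm $1$, in the finite-dimensional space of restrictions of $\cR_{\le k}\otimes\C$ to $\cX_1$, that vanish at all $\widetilde S_{a/n}$. Let $f\ne0$ be a limit point of the $f_n$.

Fix a rational $r\in(0,1)$ and let $b_0,\dots,b_{J-1}$ be the digits attached to it in \eqref{eq:cf}. The numbers $b_0-1/(b_1-\cdots)$ beginning with these digits fill an interval of positive length. The reduced fractions $\bar a/n$ equidistribute as $n\to\infty$. So for every large $n$ there is an $a$ with $n_{J-1}/n_J=r$, and \eqref{eq:tail} gives $f(\widetilde S_r)=O(1/\nu(S_r))$.

Apply this estimate to $\widetilde S_{1/(N-r)}=\lambda(\nu(S_r))^{-1}v(N-r)S_r$ and let $N\to\infty$. We obtain $f(\lambda(\nu(S))^{-1}v_\infty S)=0$ for all $S=S_r$, hence for all $S\in\cX$ with $\nu(S)\ne0$. Since $v_\infty$ permutes $\cX_1$, we get $f=0$, a contradiction.
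\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If $f\in\cR_{\le k}$ vanishes at one point with denominator $n$, then by Galois conjugation it vanishes at all of them. For $n\ge n_0(k)$, Proposition \ref{prop:single} and \eqref{eq:fibre} then give $f\in(\nu-n)\cR_{\le k-1}$. For $f=\sum c_\kk f_\kk$ this is \eqref{eq:lift}.

Take $m=p$ in \eqref{eq:lift} and reduce modulo $1-\zeta_p$. By \eqref{eq:BTT} we get $\sum c_\kk\zeta_\cA(\kk)=0$. Next take $\zeta_m=e^{2\pi i/m}$ and let $m\to\infty$. This gives
\[
\sum c_\kk\xi(\kk)=-2\pi i\sum_{\wt(\bl)=k-1}c'_\bl\,\xi(\bl).
\]
The real part lies in $\pi^2\cZ=\zeta(2)\cZ$, so $\sum c_\kk\zeta_\cS(\kk)=0$. \qed

\medskip
We have just computed the kernel of evaluation at a root of unity of large order $n$, and $(\nu-n)\cR_{\le k-1}$ lies in this kernel for every $n$. With Lemma \ref{lem:hom} and \eqref{eq:fibre} we obtain
\begin{equation}\label{eq:dimn}
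\dim\cZ_k^{(n)}\le d_k\quad\text{for all $n$, with equality for large $n$.}
\end{equation}

\section{Connection with $q$-multiple zeta values}

\subsection{A transformation formula}
For $0<|q|<1$ put
\[
\Phi_q(s)=\lim_{M\to\infty}A_-^{-M}A(s+M\log q)\cdots A(s+\log q).
\]
The limit exists because $A(s+M\log q)\to A_-$ exponentially. It is $2\pi i$-periodic, regular at $0$, and satisfies $\Phi_q(s)A(s)=A_-\Phi_q(s-\log q)$.

We regard $\Phi_q$ as a point of $\cF[[s]]/X_1\cF[[s]]$. Its coefficients of degree at most $k$ are nested sums of the $P_j(m\log q)$ with first index at least $2$ and total weight at most $k$, and they span $\cQ_{\le k}$. The group $\bT$ acts on this quotient by
\[
T\circ\Phi=\phi(\Phi)(\chi s)\,g(s)^{-1}.
\]
The action preserves the degree filtration and is $\chi^k$ on its $k$-th graded piece. If $\Phi$ has constant term $1$, an element of $\bT^m\setminus\bT^{m+1}$ changes it by $-\alpha$ in degree $m$. By Lemma \ref{lem:lead}(i), such a $\Phi$ has trivial stabilizer in $\bT^1$.

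\begin{lemma}\label{lem:q}
If $\operatorname{Im}\tau<0$, then $T(\tau)\circ\Phi_{e(-\tau)}=\Phi_{e(1/\tau)}$.
\end{lemma}
\begin{proof}
Consider
\[
V_1(x)=A_-^{-x}\,\Phi_{e(1/\tau)}(tx)\,G(x+1),\qquad V_2(x)=\phi(\Phi_{e(-\tau)})(2\pi ix).
\]
By \eqref{eq:G} and \eqref{eq:norm}, both satisfy $V(x+1)=V(x)$ and $V(x+\tau)=A_-^{-\tau}V(x)B(x)$. So $D=V_1V_2^{-1}$ is $1$-periodic, and $D(x+\tau)=A_-^{-\tau}D(x)A_-^\tau$. Its poles lie in $\Z+\Z\tau$ and it is regular at $0$, so it is entire. By induction on the weight, each coefficient of $D$ is $1$-periodic with elliptic derivative, and is therefore constant. Thus $D$ is a constant commuting with $X_1$, and $D\in1+X_1\C[[X_1]]$. Now set $x=s/t$ and reduce modulo $X_1\cF[[s]]$.
\end{proof}

\subsection{The structure of $\cQ$}

\begin{proposition}\label{prop:Q}
We have $(\gr\cQ/(E_2,E_4,E_6))\otimes\C\cong\cO(\bU)$ as graded algebras, and
\[
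\sum_kd_kx^k=(1-x^2)(1-x^4)(1-x^6)\sum_k\dim\cQ_{\le k}\,x^k.
\]
\end{proposition}
\begin{proof}
The Zariski closure $\mathcal Y$ of $\{\Phi_q\}$ has coordinate ring $\cQ_\C=\cQ\otimes\C$. Apply Lemma \ref{lem:q} at $\tau+N$, which leaves $e(-\tau)$ unchanged. Carlson's theorem shows that $\mathcal Y$ is $\bG$-stable. The action of $\lambda$ gives a grading of $\cQ_\C$ that splits the filtration, so $\cQ_\C\cong\gr\cQ\otimes\C$.

The point $\lim_{c\to0}\lambda(c)\circ\Phi_q\in\mathcal Y$ is fixed by $\lambda$. Its orbit map gives a $\bG^1$-equivariant homomorphism of graded algebras $\cQ_\C\to\cO(\bG^1)$. The stabilizer is trivial, so the differential of the orbit map is injective, and the homomorphism is surjective by the graded Nakayama lemma. We now use the theorem of Milnor and Moore \cite[Theorem 4.7]{MM}: a connected graded comodule algebra that surjects equivariantly onto the Hopf algebra is, as a module over its invariants, the tensor product of the invariants and the Hopf algebra. Thus
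\[
\cQ_\C\cong\mathcal M\otimes\cO(\bG^1),\qquad\mathcal M=\cQ_\C^{\bG^1}.
\]

If $f\in\mathcal M$ has degree $k$, then $f(T\circ\Phi)=\chi(T)^kf(\Phi)$ for $T\in\bG$. By Lemma \ref{lem:q}, the power series $f$ satisfies $f(e(-1/w))=(-w)^kf(e(w))$ in the upper half-plane. So it is a modular form of weight $k$ if $k$ is even, and applying the identity twice shows that it is zero if $k$ is odd.

Conversely, for $k=4,6$ the series $E_k$ is a linear combination of $1$ and $\sum_mP_k(m\log q)$, so $E_k\in\cQ_{\le k}$. Lemma \ref{lem:q}, modularity and Carlson's theorem give $E_k(T(\tau)\circ\Phi_q)=\tau^kE_k(\Phi_q)$ for all $\tau$ and $q$. Hence $E_k$ is an element of $\mathcal M$ of degree $k$, and $\mathcal M=\C[E_4,E_6]$.

Finally, the class of $E_2$ spans $\gr_2\cQ$, so it maps to the generator of degree $2$ of $\cO(\bG^1)$. Both assertions follow.
\end{proof}

\section{Cyclotomic analogues of finite multiple zeta values}

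\subsection{A dense curve}
In this subsection we show that $\tau\mapsto T(\tau)S$ is Zariski dense in $\cX_0$ for every $S\in\cX_0$. For $\tau\notin\R$ put $J(\tau)=T(-1/\tau)T(\tau)$, so that $\chi(J(\tau))=-1$.

\begin{lemma}\label{lem:J}
For $\tau\notin\R$, the element $J(\tau)$ acts on $\cF$ as a $\bG$-conjugate of $\lambda(-1)$. If $\operatorname{Im}\tau<0$, then $J(\tau+1)=J(\tau)$.
\end{lemma}
\begin{proof}
If $\operatorname{Im}\tau<0$, then $J(\tau)$ fixes $\Phi_{e(-\tau)}$ by Lemma \ref{lem:q}. The elements $J(\tau)^2$ and $J(\tau+1)^{-1}J(\tau)$ of $\bG^1$ fix this point as well, so they are trivial. If $\operatorname{Im}\tau>0$, then $J(\tau)$ acts as $\rho J(-\tau)^{-1}\rho$ by Proposition \ref{prop:rec}(ii). In both cases $J(\tau)$ acts as an involution, hence as its semisimple part. A semisimple element with $\chi=-1$ is conjugate to $\lambda(-1)$.
\end{proof}

\begin{lemma}\label{lem:gen}
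The products of two conjugates of $\lambda(-1)$ generate a Zariski dense subgroup of $\bU$.
\end{lemma}
\begin{proof}
Let $\bU'$ be the closure of this subgroup. It is normal in $\bG$, and it lies in $\bU$ because $\lambda(-1)$ is central in $\bG/\bU$. Let $V$ be the space of $\bU'$-invariants in $\cR_{\le k}\otimes\C$. All conjugates of $\lambda(-1)$ act alike on the dual $V^*$. By Lemma \ref{lem:J}, on $V^*$ we have
\[
T(\tau)=T(-1/\tau)^{-1}\lambda(-1)\qquad(\tau\notin\R).
\]
The two sides glue to a holomorphic function on $\C^\times$. By Propositions \ref{prop:asym} and \ref{prop:rec}(ii) it has polynomial growth at $0$ and $\infty$, so it is a Laurent polynomial.

Let $f\in V$. By \eqref{eq:cf}, all values $f(S_r)$ lie in one finitely generated field $L\subset\C$, which we enlarge so that $f\in\cR\otimes L$. For a large prime $p$, the $p$-th cyclotomic polynomial is irreducible over $L$. The values $f(S_{a/p})$, $0<a<p$, are then conjugate over $L$, hence equal. By Proposition \ref{prop:single}, $f$ is constant on $\cX_p$. By Proposition \ref{prop:orbit}, every $\bU'$-invariant function on $\bU$ is therefore constant, and $\bU'=\bU$.
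\end{proof}

\begin{proposition}\label{prop:curve}
Let $S\in\cX_0$ and $f_0,\dots,f_K\in\cR\otimes\C$. Suppose that
\begin{equation}\label{eq:curve}
\sum_k(e^{2\pi i/\tau}-1)^kf_k(T(\tau)S)=0\qquad(\tau\in\C').
\end{equation}
Then every $f_k$ vanishes on $\cX_0$.
\end{proposition}
\begin{proof}
Write $F_w=\sum_k(e^{2\pi i/w}-1)^kf_k$, and let $W$ be the Zariski closed set of all $S\in\cX_0$ satisfying \eqref{eq:curve}. Take $S\in W$, and take $\tau,\tau'$ in the lower half-plane. The function
\[
w\mapsto F_w\big(T(-1/w)^{-1}J(\tau)S\big)
\]
is holomorphic off $[0,\infty)$. It has polynomial growth in a left half-plane, since $T(-1/w)^{-1}=\rho T(-w)\rho$. It vanishes at $w=\tau-N$ by the periodicity of $J$, so it is zero by Carlson's theorem. It follows that $w\mapsto F_w(T(w)J(\tau')J(\tau)S)$ vanishes at $w=\tau'+N$, so this function is zero too. Thus $J(\tau')J(\tau)W\subset W$.

Let $\mathcal J$ be the Zariski closure of the set of operators $J(\tau)$ with $\operatorname{Im}\tau<0$. For $w=\tau+N$ we have $T(w)J(\tau)T(w)^{-1}=J(-1/w)\in\mathcal J$. By Carlson's theorem $\mathcal J$ is stable under conjugation by $\bG$, so it contains all conjugates of $\lambda(-1)$. By Lemma \ref{lem:gen}, $W$ is stable under $\bU$, and hence $W=\cX_0$.

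Since $T(\tau)$ permutes $\cX_0$, each $F_\tau$ vanishes on $\cX_0$. The functions $(e^{2\pi i/\tau}-1)^k$ are linearly independent, so each $f_k$ vanishes there.
\end{proof}

\subsection{Expansion modulo $p$}
For $p>M$ we have $\Z[\zeta_p]/(1-\zeta_p)^M\cong\F_p[t]/(t^M)$ by $\zeta_p\mapsto e^t$. These maps define a homomorphism $\cA^\cyc\to\cA[[t]]$. Put $S_\cA=\sum_\kk\zeta_\cA(\kk)X_{k_1}\cdots X_{k_r}$. By \eqref{eq:K},
\[
A_t(p-1)\cdots A_t(1)=K(p)\,\psi_t\big(A_0(p-1)\cdots A_0(1)\big),
\]
and in $\cA$ the right-hand side becomes $\Psi_tS_\cA$. By \eqref{eq:fk}, our homomorphism sends
\begin{equation}\label{eq:exp}
Z(\kk)\longmapsto(e^t-1)^{\wt(\kk)}f_\kk(\sigma_t^{-1}\Psi_tS_\cA).
\end{equation}

\begin{proposition}\label{prop:modp}
Let $\kappa$ be a $\Q$-algebra homomorphism to $\C$ from a subalgebra of $\cA$ that contains all $\zeta_\cA(\kk)$. Put $\widehat S=\sigma_t^{-1}\Psi_t\kappa(S_\cA)$. If $f_k\in\h_{\le k}\otimes\C$ and $\sum_{k\le K}(e^t-1)^kf_k(\widehat S)=0$, then every $f_k$ vanishes on $\cX_0$.
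\end{proposition}
\begin{proof}
Put $S=T_\infty^{-1}\kappa(S_\cA)$. By Proposition \ref{prop:asym}, after multiplication by a power of $t$, each coefficient of $\widehat S$ is the Gevrey expansion of the corresponding coefficient of $T(\tau)S$.

Take a polynomial equation of $\cX$ over $\Q$, evaluate it at the $p$-th roots of unity and multiply by a power of $\zeta_p-1$. This gives a polynomial relation among $\varpi$ and the $Z(\kk)$. By \eqref{eq:exp}, $\widehat S$ satisfies the equation. In the same way $\nu(S_{a/p})=p$ gives $\nu(\widehat S)=0$. Watson's theorem now shows that $T(\tau)S\in\cX_0$, so $S\in\cX_0$. It also turns the hypothesis into \eqref{eq:curve}, and Proposition \ref{prop:curve} applies.
\end{proof}

Every nonzero countable commutative $\Q$-algebra has a homomorphism to $\C$, so such a $\kappa$ exists. No non-vanishing property of finite multiple zeta values is needed.

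\subsection{Proof of Theorems \ref{main1} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main3}]
We may take $\zeta_p=e(1/p)$. Sending $f\in\cR_{\le k}$ to $((\zeta_p-1)^kf(S_{1/p}))_p$ defines an algebra homomorphism
\[
\bigoplus_{k\ge0}\cR_{\le k}/\nu\cR_{\le k-1}\longrightarrow\cA^\cyc.
\]
The $k$-th summand maps onto $\cZ_k^\cyc$. This follows from the proof of Lemma \ref{lem:hom}, since $\dep(\bl)-\frac{p-1}2\equiv\dep(\bl)+\frac12$ modulo $p$. The homomorphism is injective by \eqref{eq:exp}, Proposition \ref{prop:modp} and \eqref{eq:fibre}. Therefore $\cZ^\cyc$ is the direct sum of the $\cZ_k^\cyc$, and
\begin{equation}\label{eq:dimcyc}
\dim\cZ_k^\cyc=d_k,\qquad\cZ^\cyc\otimes\C\cong\bigoplus_k\cO(\bU)_{\le k}\cong\C[\varpi]\otimes\cO(\bU).
\end{equation}
A connected graded $\Q$-algebra that becomes polynomial over $\C$ is polynomial, and it is then determined by its Hilbert series. The remaining assertions follow from Proposition \ref{prop:Q}.
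\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) follows from \eqref{eq:dimn} and \eqref{eq:dimcyc}.

For (ii), choose a basis $Z(\kk_1),\dots,Z(\kk_d)$ of $\cZ_k^\cyc$. For large $p$, the $z_p(\kk_i;\zeta_p)$ span all values of weight $k$ modulo $p$. Suppose that no $N$ has the stated property. Then there are primes $p_1<p_2<\cdots$ with $p_N>N$, and nontrivial $\F_{p_N}$-linear relations
\[
\sum_ic_{i,N}\,z_{p_N}(\kk_i;\zeta_{p_N})\equiv0\bmod(1-\zeta_{p_N})^N.
\]
After passing to a subsequence, reordering and rescaling, we may assume that $c_{1,N}=1$. Let $c_i\in\cA$ have component $c_{i,N}$ at $p_N$ and $0$ at all other primes. Then $\sum_ic_if_{\kk_i}(\sigma_t^{-1}\Psi_tS_\cA)=0$ by \eqref{eq:exp}.

The element $c_1$ is a nonzero idempotent. So the countable algebra generated by the $c_i$ and the $\zeta_\cA(\kk)$ has a homomorphism $\kappa$ to $\C$ with $\kappa(c_1)=1$. By Proposition \ref{prop:modp}, $\sum_i\kappa(c_i)f_{\kk_i}$ vanishes on $\cX_0$. This contradicts the independence of the $f_{\kk_i}$ modulo $\nu\cR_{\le k-1}$.
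\end{proof}

\begin{remark}\label{rem:O}
Hirose, Maesaka and Watanabe \cite{HMW} express every Bradley--Zhao value through those with all $k_j\ge2$, without raising the weight. So $\cQ$ is the filtered algebra for which Okounkov \cite{O} conjectured
\[
\sum_k\dim\gr_k\cQ\,x^k=\frac1{1-x^2-x^3-x^4-x^5+x^8+x^9+x^{10}+x^{11}+x^{12}}.
\]
By \eqref{eq:series}, this formula is equivalent to
\[
\sum_k\dim\cZ_k^\cyc\,x^k=\frac{(1+x)(1-x^4)(1-x^6)}{1-x^2-x^3-x^4-x^5+x^8+x^9+x^{10}+x^{11}+x^{12}}.
\]
The coefficients on the right begin $1,1,1,2,2,4,5,8,12,17,27,38,57$. These are the upper bounds for $\dim\cZ_k^\cyc$, $k\le12$, computed in \cite[Remark 3.9]{BTT}. By Theorem \ref{main1}(i), the numerical lower bounds for $\dim\cZ_k^{(p)}$ reported there are also lower bounds for $\dim\cZ_k^\cyc$.
\end{remark}

\end{document}
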